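# Threshold and Line Splitting of Second Sound Pumped by Standing First Sound in Superfluid Helium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of parametric generation of second sound (SS) by a standing first sound (FS) wave between two plates, keeping all transverse SS modes. The two SS lines have been thought to merge once the attenuation rate $\gamma$ exceeds the spacing $\Delta$ of the lowest modes. We show that the linear theory contains no such transition. The lines are split for all $\gamma\le\sqrt3\,\Delta$. At large $\gamma/\Delta$ the splitting is exponentially small and oscillates, so that the lines cross infinitely many times, while the threshold exceeds its limiting value by the fraction $0.45(\Delta/\gamma)^{2/3}$. Both laws are derived, with error estimates, in terms of the ground state of a quartic oscillator. Reflection losses at the side walls change the crossover parameter itself, contrary to the accepted product formula for the threshold.

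---

A periodic pump creates pairs of waves in magnets, in plasmas, in optical crystals and on vibrated liquid surfaces [1,2]. If the pump is uniform, pairs with different wave vectors are independent, and the onset follows from the balance of gain and loss for one pair. A pump that is itself a standing wave links the pairs into an infinite chain. The onset then depends on the ratio of the dissipation to the spacing of the linked modes. Superfluid helium is a convenient system for studying this dependence, since near $T_\lambda$ the ratio can be varied widely by changing the temperature.

The decay of first sound (FS) into second sound (SS) was treated by Pokrovskii and Khalatnikov [3]. A traveling FS wave of frequency $\Omega$ and amplitude $b$ is unstable when $|V|b>\gamma$, where $V$ is the matrix element and $\gamma$ is the SS attenuation rate. Rinberg, Cherepanov and Steinberg [4] observed the instability in a flat FS resonator. They corrected the threshold for the lateral size $L$ and the reflection coefficient $r$. They also found one SS line close to $T_\lambda$ and two lines further away, and placed the transition at $\gamma\approx\Delta$. Here $\Delta=\Omega\eta^2$, and $\eta=c_2/c_1$ is the ratio of the sound velocities.

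The fullest account known to us is that of Rinberg and Steinberg [5], who draw on a theory by Muratov [6]. They write the threshold as

$$|V|b_{th}=\gamma\,\zeta(\Delta/\gamma)\,\big[1+\xi^2(l/L)^2\big]^{1/2}.\tag{1}$$

The last factor, with $l=c_2/\gamma$, is the finite-size factor of Ref. [4] for a uniform pump. The numerical function $\zeta$ tends to $1/2$ at $\Delta\ll\gamma$ and to $1/\sqrt2$ at $\Delta\gg\gamma$. The spectrum is taken to be a doublet $\Omega/2\pm\Delta/2$ for $\gamma<\Delta$, and one line at exactly $\Omega/2$ for $\gamma>\Delta$.

In this Letter we analyze the whole chain of modes. We find how $\zeta$ approaches both limits, show that there is no value of $\gamma/\Delta$ beyond which the line stays single, and correct Eq. (1).

Let the plates be at $z=0$ and $z=\pi$, with $z$ measured in units of the inverse FS wave number $1/K$. With no heat flux through the plates, the SS modes are $e^{\pm ik_\parallel x}\cos nz$. Their frequencies are

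$$c_2(k_\parallel^2+n^2K^2)^{1/2}\simeq\Omega/2+\delta+n^2\Delta,\qquad \delta=c_2k_\parallel-\Omega/2 .$$

If each traveling component of the pump has amplitude $b$, the envelopes of the two counterpropagating SS waves obey

$$(\partial_t+\gamma+iH)a_\pm=W\bar a_\mp,\qquad H=\delta-\Delta\partial_z^2,\qquad W=G\cos z,\tag{2}$$

where $G=2g=2|V|b$, and $\partial_za_\pm=0$ at the plates. We have dropped corrections of relative order $n^2\eta^2$, which is at most of order $\gamma/\Omega$ for the modes that matter. All results below refer to Eq. (2).

Setting $(a_+,\bar a_-)=(u,v)e^{(\lambda-\gamma)t}$ and $\lambda=\mu+i\omega$ gives

$$(\lambda+iH)u=Wv,\qquad(\lambda-iH)v=Wu.\tag{3}$$

Since $W$ is odd about the midplane, we may take $u$ to contain only even $n$ and $v$ only odd $n$. The opposite choice gives the complex conjugate spectrum. The even and odd parts of the SS field have frequencies $\Omega/2-\omega$ and $\Omega/2+\omega$. In a laterally infinite layer $\delta$ is free. The threshold $g=\gamma\zeta$ is then the smallest $g$ at which $\mu=\gamma$ for some $\delta$.

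We first state the results. For $\gamma\le\sqrt3\,\Delta$ one always has $\omega\ne0$ at the threshold. For $\gamma\ll\Delta$,

$$\zeta=\frac1{\sqrt2}\Big[1-\frac{\gamma^2}{64\Delta^2}+O\Big(\frac{\gamma^4}{\Delta^4}\Big)\Big],\qquad \omega=\frac\Delta2\Big[1-\frac{\gamma^2}{8\Delta^2}+O\Big(\frac{\gamma^4}{\Delta^4}\Big)\Big].\tag{4}$$

The opposite limit is governed by Montgomery's oscillator [7],

$$-\psi''+(k^2-\alpha)^2\psi=E\psi .\tag{5}$$

Its lowest eigenvalue, as a function of real $\alpha$, attains its minimum $E_0$ at a unique point $\alpha_0$, and the minimum is nondegenerate [8]. Rescaling the values tabulated in Ref. [9] gives $E_0\approx0.90$ and $\alpha_0\approx0.44$. The real, even ground state at $\alpha_0$, normalized by $\int\psi^2dk=1$, has the tail [10]

$$\psi=A\,k^{-1}e^{-k^3/3+\alpha_0k}\,[1+O(1/k)],\tag{6}$$

uniformly in closed subsectors of $|\arg k|<\pi/2$. This defines a pure number $A\ne0$.

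Let $s=(\gamma/\Delta)^{1/6}$ and $J=\int_0^{\pi/2}\sqrt{\sin z}\,dz\approx1.198$. Our main result is that for $\gamma\gg\Delta$

$$\zeta=\frac12\Big[1+\frac{E_0}{2}\Big(\frac\Delta\gamma\Big)^{2/3}+O\Big(\Big(\frac\Delta\gamma\Big)^{4/3}\Big)\Big],\tag{7}$$

$$\omega=-4A^2\Delta\,s^2e^{-\Theta_-}\big[\cos\Theta_++O(s^{-12/7})\big],\tag{8}$$

$$\Theta_\pm=\sqrt2J\Big[s^3+\frac{4E_0-\alpha_0^2}{8s}\Big]\pm\frac{\pi\alpha_0}{\sqrt2J}\,s\approx1.69s^3\pm0.8s+\frac{0.7}{s}.\tag{9}$$

In this range $\omega$ vanishes only at isolated values of $\gamma/\Delta$, and it changes sign infinitely often.

Finally, consider a cell of length $L$ with the reflection phase tuned to the lowest threshold. Fix $\Delta$, $L/c_2$, and a value of $\gamma$ in either of the two limiting ranges. Then as $r\to1$

$$|V|b_{th}=\gamma_e\,\zeta(\Delta/\gamma_e)\,[1+O(\ln^2r)],\qquad\gamma_e=\gamma+(c_2/L)\ln(1/r).\tag{10}$$

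To the same accuracy, $\omega$ is that of the infinite layer with $\gamma$ replaced by $\gamma_e$.

The derivation starts from exact identities. Take the scalar products of Eqs. (3) with $u$ and $v$. For $\mu>0$ the real parts give $\|u\|=\|v\|$. Normalizing both to unity, and also taking the norms of Eqs. (3), we get

$$\mu=\mathrm{Re}\langle u,Wv\rangle,\quad\|Wv\|^2=\mu^2+\|(H+\omega)u\|^2,\quad\|Wu\|^2=\mu^2+\|(H-\omega)v\|^2.\tag{11}$$

In particular $\mu<G$. The imaginary parts express the splitting through the mean values of $n^2$:

$$2\omega=\Delta\big(\langle n^2\rangle_v-\langle n^2\rangle_u\big).\tag{12}$$

Next multiply Eqs. (3) by $\chi\bar v$ and $\chi\bar u$, with $\chi(z)$ real, add, and integrate. The imaginary part is

$$2\omega\,\mathrm{Re}\int\chi\,\bar uv\,dz=\Delta\,\mathrm{Re}\int\chi'(\bar uv'-\bar vu')\,dz.\tag{13}$$

Consider weak and moderate attenuation first. In the normalized basis $\cos nz$, the pump couples neighboring modes with strength $g$, except for the pair $(0,1)$, where the strength is $\sqrt2g$. Put $\nu_0=\omega+\delta$ and $\nu_1=\omega-\delta-\Delta$. At $\mu=\gamma$ the diagonal elements are $z_n=\gamma+i(\nu_0+n^2\Delta)$ for even $n$, and $z_n=\gamma+i[\nu_1-(n^2-1)\Delta]$ for odd $n$. Eliminating the modes $n\ge2$ gives

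$$\gamma-\mathrm{Re}\,\Sigma=\frac{2g^2\gamma}{\gamma^2+\nu_0^2},\qquad\nu_1=\mathrm{Im}\,\Sigma-\frac{2g^2\nu_0}{\gamma^2+\nu_0^2},\tag{14}$$

where $\Sigma=g^2/w_2$ and $w_n=z_n-g^2/w_{n+1}$.

Let $\gamma\le2\Delta$, $\nu_0=0$, $|\nu_1|\le\Delta$ and $0\le g^2\le\gamma^2/2$. Then $|z_n|\ge7\Delta$ for $n\ge3$. Induction shows that $|w_n|\ge6\Delta$ for $n\ge3$, that $|w_2|>3\Delta$, and that $0<\mathrm{Re}\,w_n\le\gamma$. The continued fraction therefore converges uniformly, with $|\Sigma|<\Delta$ and $0\le\mathrm{Re}\,\Sigma<\gamma$. Hence the continuous map

$$(\nu_1,g^2)\mapsto\big(\mathrm{Im}\,\Sigma,\ \gamma(\gamma-\mathrm{Re}\,\Sigma)/2\big)$$

takes this rectangle into itself. Its fixed point solves Eqs. (14) with $0<g^2<\gamma^2/2$. Thus $\zeta<1/\sqrt2$ for $\gamma\le2\Delta$, and by Eqs. (11) the threshold mode satisfies

$$\|(H+\omega)u\|<\gamma,\qquad\|(H-\omega)v\|<\gamma.\tag{15}$$

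Suppose that $\omega=0$. By Eq. (12), $u$ and $v$ have the same mean $m=\langle n^2\rangle\ge1$. If $m\le3$, the variance of $n^2$ in $u$ is at least $m(4-m)\ge3$, because $n^2(n^2-4)\ge0$ for even $n$. If $m>3$, then $m$ is more than 2 away either from all even squares or from all odd squares, so one of the two variances exceeds 4. In both cases Eqs. (15) require $\gamma^2>3\Delta^2$. This proves that the lines are split for $\gamma\le\sqrt3\,\Delta$.

For $\gamma\ll\Delta$, Eqs. (15) confine each of $u$ and $v$ to one mode, up to a remainder of norm $O(\gamma/\Delta)$. The first of Eqs. (11), together with $g<\gamma/\sqrt2$, forces these modes to be $n=0$ and $n=1$. Hence $\nu_{0,1}=O(\gamma)$.

In the variables $\nu_{0,1}/\gamma$ and $g/\gamma$, Eqs. (14) are analytic in $\gamma/\Delta$. At $\gamma/\Delta=0$ they reduce to $2g^2=\gamma^2+\nu_0^2$, which has a nondegenerate minimum. By the implicit function theorem the optimum is unique and can be found by expansion. We have

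$$\mathrm{Re}\,\Sigma=\frac{g^2\gamma}{16\Delta^2}\Big[1-\frac{\nu_0}{2\Delta}+O\Big(\frac{\gamma^2}{\Delta^2}\Big)\Big],\qquad\mathrm{Im}\,\Sigma=-\frac{g^2}{4\Delta}\Big[1-\frac{\nu_0}{4\Delta}+O\Big(\frac{\gamma^2}{\Delta^2}\Big)\Big].$$

The minimum of $g$ lies at $\nu_0=O(\gamma^4/\Delta^3)$. Equations (14) and $2\omega=\Delta+\nu_0+\nu_1$ then give Eqs. (4).

At strong attenuation the SS gathers near the two plates, where the pump is largest. Localization under a nonuniform pump is known for Faraday waves, where it leads to Gauss–Hermite modes [11]. Here the optimum lies near the bottom of the transverse band, and the local equation is of fourth order. The splitting comes from tunneling between the plates. It oscillates because the waves under the barrier have complex wave numbers, as in the tunneling of a spin [12] or of a quantum parametric oscillator [13].

To make this precise, use $G$ as the unit of frequency and put

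$$\Delta=h^3,\quad\delta=-h\alpha,\quad\lambda=1-\tfrac12h^2E,\quad z=hy,\quad p=u+v,\quad\sigma=2i(u-v)/h.$$

On the half layer $0<y<Y=\pi/2h$, Eqs. (3) become exactly

$$p''=-\alpha p-f\sigma,\qquad\sigma''=-\alpha\sigma+qp,\tag{16}$$

$$f=\cos^2(hy/2)-h^2E/4,\qquad q=4h^{-2}\sin^2(hy/2)-E.$$

The boundary conditions are $p'=\sigma'=0$ at $y=0$, and $u'=v=0$ at $y=Y$. At $h=0$ we obtain $[(\partial_y^2+\alpha)^2+y^2]p=Ep$, the Fourier transform of Eq. (5).

We need to control this limit all the way to the midplane, and do so by the standard diagonalization method [14]. Let $E$ and $\alpha$ range over bounded complex sets, and fix a sufficiently large $y_0$. For $y_0\le y\le Y$ define

$$\tau=(q/f)^{1/2},\qquad\kappa_\pm=\big[-\alpha\pm i(fq)^{1/2}\big]^{1/2}.$$

Then $|\kappa_\pm|$ is of order $y^{1/2}$, and $\arg\kappa_\pm$ is close to $\pm\pi/4$. The first-order system for $(p,\sigma,p',\sigma')$ has eigenvalues $\epsilon\kappa_j$, with $\epsilon,j=\pm$, and eigenvectors

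$$(\kappa_j\tau)^{-1/2}\,(1,\,-ij\tau,\,\epsilon\kappa_j,\,-ij\epsilon\kappa_j\tau).\tag{17}$$

Let $T$ be the matrix of these vectors and $\Lambda$ the diagonal matrix of the eigenvalues. Differentiating $\tau$ in Eq. (17) reverses $j$, and differentiating $\kappa_j$ reverses $\epsilon$. Hence $B=T^{-1}T'$ has zero diagonal, with $B=O(y^{-1})$ and $B'=O(y^{-2})$. All gaps of $\Lambda$ are of order $y^{1/2}$, so $[\Lambda,Q]=B$ has a solution $Q=O(y^{-3/2})$. The substitution $(p,\sigma,p',\sigma')=T(1+Q)Z$ gives

$$Z'=(\Lambda+R)Z,\qquad R=-(1+Q)^{-1}(BQ+Q')=O(y^{-5/2}).\tag{18}$$

These bounds are uniform in $h$, because $hy\le\pi/2$. Expanding $f$ and $q$ shows that $\Lambda$ and $R$ differ from their values at $h=0$ by $O(h^2y^{5/2})$ and $O(h^2y^{-1/2})$.

Write $Z=(d,\tilde d)$, where $d=(d_+,d_-)$ holds the decaying amplitudes and $\tilde d$ the growing ones. At the midplane $\tau=2/h$ exactly, so the vectors with $j=+$ have $u=0$ and those with $j=-$ have $v=0$. The boundary condition there is thus $\tilde d=Md$, with $M(Y)=\mathrm{diag}(-1,1)+O(h^{3/2})$. This relation holds at all $y\ge y_0$ if

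$$M'=\kappa M+M\kappa+R_{21}+R_{22}M-MR_{11}-MR_{12}M,\tag{19}$$

where $\kappa=\mathrm{diag}(\kappa_+,\kappa_-)$ and $R_{ik}$ are the blocks of $R$.

Integrated toward smaller $y$, Eq. (19) contracts at a rate of order $y^{1/2}$. Therefore $M$ stays bounded. At $h=0$ there is a bounded solution $M_0$ on the whole half line, which describes the decaying solutions of Eqs. (16). Subtracting the two equations gives $M-M_0=O(h^2y^2)$ for $y\le Y/2$.

Now continue to $y=0$ the two solutions for which $d(y_0)$ is a unit coordinate vector. Let $D_h(E,\alpha)$ be the determinant of their values of $(p',\sigma')$ there. It is analytic, its zeros are the eigenvalues, and we have shown that $D_h=D_0+O(h^2)$.

The zeros of $D_0$ are the even levels of Eq. (5). The lowest one is a simple zero, since a multiple zero would produce either a second eigenfunction or a Jordan chain of a self-adjoint operator. By Rouché's theorem, $D_h$ has exactly one zero near it. This zero differs from the level by $O(h^2)$ in a complex neighborhood of $\alpha_0$, and hence so do its derivatives in $\alpha$. As the minimum $E_0$ is nondegenerate, $\mathrm{Re}\,E$ has a unique, nondegenerate minimum over real $\alpha$ near $\alpha_0$, at which

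$$\alpha=\alpha_0+O(h^2),\qquad E=E_0+O(h^2).\tag{20}$$

For small $h$, all other zeros in a bounded region, with $\alpha$ real, have larger $\mathrm{Re}\,E$.

It remains to exclude competing modes with unbounded $\alpha$ or $E$. Any competitor has $1-\mu=O(h^2)$. Normalize it as in Eqs. (11). These give $\|u\sin z\|=O(h)$ and $\|(H+\omega)u\|=O(h)$.

For the Fourier coefficients of the even extension of $u$, the first bound means $\sum|u_{n+2}-u_n|^2=O(h^2)$. Summing the differences of $|u_n|^2$ then gives $|u_n|^2=O(h)$ for every $n$. So for any $n_0\ge0$, at least half of the weight lies at $\big||n|-n_0\big|\ge\mathrm{const}/h$.

If $\delta+\omega=-h^3n_0^2$, it follows that $\|(H+\omega)u\|\ge\mathrm{const}\cdot h^2n_0$, whence $n_0=O(1/h)$. If $\delta+\omega>0$, it is bounded by $\|(H+\omega)u\|$. In both cases $\delta+\omega=O(h)$, and therefore $\|u'\|=O(1/h)$. The same argument applies to $v$ and $\delta-\omega$. Equation (13) with $\chi=\cos z$ now yields $\omega=O(h^3)$. Thus $\alpha$ and $E$ are bounded, and the mode (20) is the most unstable one.

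For this mode, which is localized at the plates,

$$\frac{\partial\lambda}{\partial G}=\frac{2\int uv\cos z\,dz}{\int(u^2+v^2)\,dz}\to1 .$$

The maximal growth rate therefore increases with the pump, and the threshold is the unique solution of $\gamma/G=1-\frac12h^2\,\mathrm{Re}\,E$ with $h^3=\Delta/G$. This proves Eq. (7). The eigenvalue is simple and the optimum is nondegenerate, so $\omega$ at the threshold is a real-analytic function of $\gamma/\Delta$ in this range.

The splitting is smaller than every power of $h$. We extract it from the flux through the midplane, in the manner of Herring [15]. Normalize the mode so that it tends to

$$p_0(y)=(2\pi)^{-1/2}\int\psi(k)e^{iky}dk,\qquad\int_0^\infty p_0^2\,dy=\tfrac12 .$$

Put $S_\pm(y)=\int_{y_0}^y\kappa_\pm\,dy$. By Eqs. (20), $\alpha$ is real and $\mathrm{Im}\,E=O(h^2)$, so $S_-=\bar S_++O(h^2)$. The amplitudes $e^{S_\pm}d_\pm$ then obey a linear system whose matrix is $O(y^{-5/2})$.

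For $y\le y_1=h^{-4/7}$, this matrix differs from its limit at $h=0$ by $O(h^2y)$. The largest contribution comes from the change $O(h^2y^{7/2})$ in $S_\pm$. Beyond $y_1$ the amplitudes vary only by $O(y_1^{-3/2})$. By Gronwall's inequality, their values at $Y$ equal those of the limiting solution at infinity, within

$$O(h^2y_1^2+y_1^{-3/2})=O(h^{6/7}).$$

The same bounds, with the rapid decay of $e^{-S_\pm}$, give $\int_0^Y(|p|^2-h^2|\sigma|^2/4)\,dy=\frac12+O(h^2)$. The integrand equals $4\,\mathrm{Re}\,\bar uv$.

Take $\chi$ in Eq. (13) to be the indicator of the half layer. At the midplane, Eq. (17) and the boundary condition give $u\simeq2d_-(\kappa_-\tau)^{-1/2}$ and $\partial_yv\simeq-2d_+(\kappa_+/\tau)^{1/2}$. Hence

$$\omega=8h^2\,\mathrm{Re}\big\{\bar d_-(Y)\,d_+(Y)\,[1+O(h^{3/2})]\big\}.\tag{21}$$

The limiting amplitudes follow from the tail of $p_0=2\,\mathrm{Re}\,(2\pi)^{-1/2}\int_0^\infty\psi e^{iky}dk$. Deform the path to run up the imaginary axis and then horizontally through the saddle point $k_*=(\alpha_0+iy)^{1/2}$. The first leg contributes nothing to the real part, because $\psi$ is real there. On the second leg, the modulus of the exponential in Eq. (6) has a single maximum, at $k_*$.

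Equation (6) does not cover the initial piece $\mathrm{Re}\,k<\varepsilon|k_*|$. However, Eq. (5) is oscillatory on the imaginary axis, so $\psi$ and $\psi'$ are polynomially bounded there. Gronwall's inequality then gives $|\psi|\le\exp(\mathrm{const}\cdot\varepsilon|k_*|^3)$ on this piece, which is negligible for small $\varepsilon$.

The saddle contributes $2^{-1/2}Ak_*^{-3/2}\exp(2k_*^3/3)$. Taking its complex conjugate, we can write the tail as

$$p_0\sim2\,\mathrm{Re}\Big\{\frac{iA}{\sqrt2}\,e^{-i\pi/8}y^{-3/4}\exp\Big[-\frac23e^{i\pi/4}y^{3/2}+\alpha_0e^{-i\pi/4}y^{1/2}\Big]\Big\}.\tag{22}$$

The factor $e^{-i\pi/8}y^{-3/4}$ is the limiting form of $(\kappa_+\tau)^{-1/2}$ in Eq. (17). The coefficient of the decaying wave is therefore $iA/\sqrt2$.

To carry the exponent to the midplane, put $\rho=h^{-1}\sin hy$, so that $fq=\rho^2-E+h^2E^2/4$. Then

$$\kappa_+=e^{i\pi/4}\rho^{1/2}-\frac\alpha2e^{-i\pi/4}\rho^{-1/2}+\frac{\alpha^2-2E}{8}e^{i\pi/4}\rho^{-3/2}+O(y^{-5/2}).$$

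The remainder differs from its value at $h=0$ by $O(h^2y^{-1/2})$, so its integral converges to the limiting one with error $O(h^{3/2})$. The other terms are integrated with

$$\int_{y_0}^Y\rho^\beta dy=\frac{h^{-\beta-1}}2\,\mathrm B\Big(\frac{\beta+1}2,\frac12\Big)-\frac{y_0^{\beta+1}}{\beta+1}+O(h^2).$$

For $\beta=\frac12,-\frac12,-\frac32$, half of the beta function equals $J$, $\pi/J$ and $-J$. The terms that depend on $y_0$ are the same as at $h=0$, and cancel on matching to Eq. (22). We obtain

$$d_+(Y),\ \bar d_-(Y)=\frac{iA}{\sqrt2}\,e^{-\hat S}\,[1+O(h^{6/7})],$$

$$2\hat S=2Je^{i\pi/4}\Big[h^{-3/2}+\frac{2E_0-\alpha_0^2}{8}h^{1/2}\Big]-\frac{\pi\alpha_0}{J}e^{-i\pi/4}h^{-1/2}.\tag{23}$$

By Eq. (7), $h^{-3/2}=s^3+E_0/4s+O(s^{-5})$. Hence $2\hat S=\Theta_-+i\Theta_++O(s^{-3})$, and in ordinary units $Gh^2=\Delta s^2[1+O(s^{-4})]$. Substitution in Eq. (21) proves Eq. (8).

By continuity, $\omega$ vanishes near every sufficiently large root of $\cos\Theta_+=0$. By analyticity its zeros are isolated.

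We turn to the side walls. They add the terms $\pm c_2\partial_xa_\pm$ to the left side of Eq. (2), with $a_+(0)=ra_-(0)$ and $a_-(L)=ra_+(L)$. The reflection phase is absorbed in $\delta$. The substitution

$$a_+\to r^{-x/L}a_+,\qquad a_-\to r^{x/L-1}a_-$$

makes the walls perfectly reflecting, replaces $\gamma$ by $\gamma_e$, and multiplies the pump by $r^{\pm(2x/L-1)}$.

Without this last factor, each harmonic $e^{\pm i\pi jx/L}$ obeys Eqs. (3) with the detuning $\delta+\pi jc_2/L$. In both limiting ranges the critical eigenvalue is simple in its parity class, and the optimal detuning is unique and nondegenerate. We may assign it to $j=0$.

The other modes are damped with a uniform margin. Indeed, as $|\delta|+|\omega|\to\infty$, Eqs. (11) confine $u$ and $v$ to two neighboring high modes, whose growth rate is at most $g+o(1)<\gamma_e$. The same estimate holds for approximate solutions, so the resolvent stays bounded. The factor $r^{\pm(2x/L-1)}$ is thus a regular perturbation [16]. Its first-order term, $\pm(2x/L-1)\ln r$, averages to zero in the mode $j=0$. This proves Eq. (10) and the statement about $\omega$.

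For a uniform pump the same argument gives $\gamma[1+\xi^2(l/L)^2]^{1/2}=\gamma_e[1+O(\ln^2r)]$. Equation (1) therefore predicts $\gamma_e\zeta(\Delta/\gamma)$, whereas the correct value is $\gamma_e\zeta(\Delta/\gamma_e)$. Since $\zeta$ is not constant, the two differ already at first order in $1-r$.

These corrections are sizable under the conditions of Ref. [4]. At $\eta=0.01$ and a pump frequency of 28 kHz, one has $\Delta\approx18\ \mathrm{s}^{-1}$. For $L=54$ mm and $r=0.6$, the wall term in $\gamma_e$ is about $21\ \mathrm{s}^{-1}$. The correction in Eq. (7) is still 10% at $\gamma=10\Delta$.

If Eq. (8) is extrapolated to moderate $s$, it puts the first three crossings near $\gamma/\Delta\approx3.4$, $13$ and $29$. These values are only estimates, since our error bounds are asymptotic. At each crossing the even and odd lines exchange places, which suggests a direct experimental test.

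We have not attempted to fit the published data. They were taken above the onset, in a cell with substantial wall losses. Nonlinearity or an asymmetry between the plates, both absent from Eq. (2), may well lock a small splitting and produce a single peak. The zeros of $\omega$ between $\gamma=\sqrt3\,\Delta$ and the asymptotic range, and the threshold at arbitrary $r$, also remain to be determined.

In conclusion, keeping all transverse modes changes the accepted picture of the onset in three ways: (i) the SS lines do not merge at $\gamma=\Delta$, and at strong attenuation they cross repeatedly, with the exponentially small splitting (8); (ii) the threshold approaches its strong-attenuation limit with the exponent $2/3$ and a coefficient fixed by Montgomery's oscillator; and (iii) wall losses enter the argument of the crossover function, so that the threshold is not a product of a transverse and a lateral factor.

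---

[1] V. S. L'vov, *Wave Turbulence Under Parametric Excitation* (Springer, 1994).

[2] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[3] V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **44**, 1036 (1976).

[4] D. Rinberg, V. Cherepanov, and V. Steinberg, Phys. Rev. Lett. **76**, 2105 (1996); arXiv:cond-mat/9510111.

[5] D. Rinberg and V. Steinberg, Phys. Rev. B **64**, 054506 (2001); arXiv:cond-mat/0104414, Sec. II B.

[6] A. Muratov, cited as Ref. 22 of [5]. We know this work only through the account given there.

[7] R. Montgomery, Commun. Math. Phys. **168**, 651 (1995).

[8] X.-B. Pan and K.-H. Kwek, Trans. Am. Math. Soc. **354**, 4201 (2002); B. Helffer, Colloq. Math. **118**, 391 (2010).

[9] B. Helffer and M. Persson, arXiv:0912.0872, Theorem 1.1 and Table 1. For $-\partial_t^2+(t^2/2-a)^2$ the tabulated minimum is $0.57$ at $a=0.35$. These values are multiplied by $4^{1/3}$ and $2^{1/3}$, respectively, to give $E_0$ and $\alpha_0$.

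[10] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).

[11] H. Urra *et al.*, "Localized Faraday patterns under heterogeneous parametric excitation," arXiv:1702.02683.

[12] A. Garg, Europhys. Lett. **22**, 205 (1993).

[13] M. Marthaler and M. I. Dykman, Phys. Rev. A **76**, 010102 (2007).

[14] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Clarendon, 1989).

[15] C. Herring, Rev. Mod. Phys. **34**, 631 (1962).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
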